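\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\newtheorem{quest}{Question}[section]
\theoremstyle{definition}
\newtheorem{deft}[tw]{Definition}
\newtheorem{rem}[tw]{Remark}

\newcommand{\bc}{\mathbb C}
\newcommand{\br}{\mathbb R}
\newcommand{\QG}{\mathbb G}
\newcommand{\QK}{\mathbb K}
\newcommand{\WW}{\mathbb W}
\newcommand{\Hil}{\mathsf H}
\newcommand{\Lil}{\mathsf L}
\newcommand{\Dil}{\mathsf D}
\newcommand{\Fil}{\mathsf F}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\hM}{\hat M}
\newcommand{\hJ}{\hat J}
\newcommand{\Cu}{C_0^u(\hat\QG)}
\newcommand{\ot}{\otimes}
\newcommand{\vot}{\mathbin{\overline\otimes}}
\newcommand{\la}{\langle}
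\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Property (T) and cocycles]{The Delorme--Guichardet theorem for locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a second countable locally compact quantum group has Kazhdan's Property (T) if and only if all its regular cocycles are coboundaries. Regularity is a condition on domains which is automatic for groups, discrete quantum groups and Drinfeld doubles, so the result contains the theorems of Delorme--Guichardet and of Kyed. We also characterise the Haagerup property of a unimodular locally compact quantum group by the existence of a proper regular cocycle.
\end{abstract}

\maketitle

By a theorem of Delorme and Guichardet (\cite{De}, \cite{Gu}), a second countable locally compact group has Property (T) exactly when its first cohomology vanishes for every unitary representation. Analogues were found by Peterson for $\mathrm{II}_1$ factors (\cite{Pe}), by Kyed for discrete quantum groups (\cite{Ky}), and by Popa, Shlyakhtenko and Vaes for rigid $C^*$-tensor categories (\cite{PSV}). Property (T) has also been studied for general locally compact quantum groups (\cite{DSV}, \cite{BK}, \cite{DDS}), but to our knowledge a cohomological description has been missing. The closest results are due to Skalski and Viselter. They characterised Property (T) and the Haagerup property by convolution semigroups (\cite{SV1}), obtained cocycles from symmetric semigroups, and recovered a semigroup from a given conditionally positive functional under technical assumptions (\cite{SV2}). What remains is Delorme's step, which starts from a cocycle alone. For groups it rests on Schoenberg's theorem, and for discrete quantum groups on Sch\"urmann's version of that theorem for Hopf $^*$-algebras. Neither applies in general.

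Here we supply this step and deduce the Delorme--Guichardet theorem for all second countable locally compact quantum groups (Theorem \ref{main}). No assumption is made on the scaling group. The starting point is an idea of Das, Franz, Kula and Skalski (\cite{DFKS}), who handled an arbitrary cocycle on a discrete quantum group by adding to it the conjugate formed with the \emph{unitary} antipode, and then averaging over the scaling group. Both operations appear below, in a modified form. A cocycle may now grow along the relevant flow, so we average against a Gaussian instead of an invariant mean. Their algebraic formula for the generating functional is not available either. In its place we show that, in the unimodular case, analytic continuation of the averaged cocycle gives a derivation on the $L^2$-space of a \emph{trace}, which in general is not a Haar weight. As in \cite{Pe}, Sauvageot's theorem then yields a Markov semigroup, and we prove that it consists of convolution operators.

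Our cocycles are unbounded operators, and we impose on their domains a condition called regularity (Definition \ref{def:cocycle}). It is automatic in the classical and discrete cases, and in the setting of Theorem \ref{open}. We do not know whether it is always automatic.

Section 1 fixes the terminology, introduces cocycles and lists the results we quote. Section 2 constructs the semigroup and proves the main theorem. Section 3 treats quantum groups with compact open subgroups and the Haagerup property.

Inner products are linear in the second variable.

\section{Notations and preliminaries}

Let $\QG$ be a second countable locally compact quantum group (\cite{KV1}, \cite{KV2}), with von Neumann algebra $M$, coproduct $\Delta$ and left Haar weight $\varphi$. We write $\Lambda:\mathcal N_\varphi\to\Lil$ for the GNS map, $\nabla$ and $J$ for the modular operator and conjugation, and $\delta$ for the modular element. The Hilbert space $\Lil$ is separable. Objects of the dual quantum group carry hats. The multiplicative unitary $W\in M\vot\hM$ satisfies
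\begin{gather*}
\Delta(y)=W^*(1\ot y)W,\qquad \hat\Delta(x)=\Sigma W(x\ot1)W^*\Sigma,\qquad (\hJ\ot J)W(\hJ\ot J)=W^*,\\
(\Delta\ot\id)(W)=W_{13}W_{23},\qquad (\id\ot\hat\Delta)(W)=W_{13}W_{12},
\end{gather*}
where $\Sigma$ is the flip. The scaling group is $\tau_t=\operatorname{Ad}P^{it}$, the unitary antipode is $R(y)=\hJ y^*\hJ$, and $S=R\circ\tau_{-i/2}$.

For $\xi,\eta\in\Lil$ put $\xi^*=\la\xi,\cdot\ra$, $\omega_{\xi,\eta}=\la\xi,\cdot\,\eta\ra$ and
\[\lambda(\xi,\eta)=(\omega_{\xi,\eta}\ot\id)(W)\in\hM.\]
The relation $(S\ot\id)(W)=W^*$ and the definition of the dual weight give
\begin{align}
\lambda(\xi,\eta)^*&=\lambda(P^{1/2}\hJ\xi,P^{-1/2}\hJ\eta),\label{adjoint}\\
\hat\Lambda\big(\lambda(J\Lambda(y),\eta)\big)&=Jy^*J\eta,\qquad y\in\mathcal N_\varphi,\label{GNS}
\end{align}
the first whenever its right hand side is defined. A \emph{representation} of $\QG$ on a Hilbert space $\Hil$ is a unitary $U\in M\vot B(\Hil)$ with $(\Delta\ot\id)(U)=U_{13}U_{23}$.

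\subsection*{Translations and the trace}

Put $k=\hat\delta^{-1/2}$ and $k'=\hJ k\hJ$, so that $\hJ k^{it}\hJ=k'^{-it}$. The unitaries $k^{it}$ are group-like and $JkJ=k^{-1}$. Hence
\begin{equation}\label{transW}
(k^{-it}\ot1)W(k^{it}\ot1)=(1\ot k^{it})W,\qquad (k'^{-it}\ot1)W(k'^{it}\ot1)=W(1\ot k^{it}),
\end{equation}
where the second formula comes from the first by conjugating with $\hJ\ot J$. Thus $l_t=\operatorname{Ad}k^{-it}$ and $r_t=\operatorname{Ad}k'^{-it}$ preserve $M$ and $C_0(\QG)$, act point-norm continuously on $C_0(\QG)$, and satisfy
\begin{equation}\label{middle}
(r_t\ot\id)\circ\Delta=(\id\ot l_t)\circ\Delta.
\end{equation}
They are the left and right translations by a one-parameter subgroup of $\QG$. For a representation $U$, formula \eqref{middle} says that $(U^*(r_t\ot\id)(U))_{13}=((l_t\ot\id)(U)U^*)_{23}$. So there is a strongly continuous unitary group $(\kappa_t)_{t\in\br}$ on $\Hil$ with
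\begin{equation}\label{transU}
(r_t\ot\id)(U)=U(1\ot\kappa_t),\qquad (l_t\ot\id)(U)=(1\ot\kappa_t)U.
\end{equation}

Suppose for the rest of this subsection that $\QG$ is \emph{unimodular}, i.e.\ $\delta=1$. The scaling constant is then $1$, the conjugations $J$ and $\hJ$ commute, and
\begin{equation}\label{implement}
P^{it}\Lambda(y)=\Lambda(\tau_t(y)),\qquad \hJ\Lambda(y)=\Lambda(R(y)^*),\qquad y\in\mathcal N_\varphi.
\end{equation}
The general formula $\hat\nabla^{it}=P^{it}J\delta^{it}J$ and its dual become $\hat\nabla^{it}=P^{it}$ and $\nabla^{it}=P^{it}k'^{2it}$. As $\hJ\nabla\hJ=\nabla$ and $\hJ P\hJ=P^{-1}$, we also get $\nabla^{-it}=P^{it}k^{-2it}$. Therefore
\begin{equation}\label{modular}
\hat\nabla^{it}=P^{it}=k^{it}k'^{-it},\qquad \nabla^{it}=k^{it}k'^{it}.
\end{equation}
In particular, by the Pedersen--Takesaki theorem, $\hat\varphi=\Tr(k\,\cdot)$ for a normal semifinite faithful trace $\Tr$ on $\hM$. Its GNS map $\Gamma:\mathcal N_{\Tr}\to\Lil$ satisfies
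\[\hJ\Gamma(x)=\Gamma(x^*),\qquad \Gamma(xz)=\hJ z^*\hJ\,\Gamma(x).\]
Moreover, if $x\in\mathcal N_{\hat\varphi}$ and $\hat\Lambda(x)\in\Dom k'^{-1/2}$, then $x\in\mathcal N_{\Tr}$ and
\begin{equation}\label{Gamma}
\Gamma(x)=k'^{-1/2}\hat\Lambda(x).
\end{equation}

\subsection*{Positive functionals and Markov semigroups}

For a representation $U$ and $w\in\Hil$ define $c_w:\Lil\to\Lil\ot\Hil$ by
\[c_w\eta=U(\eta\ot w)-\eta\ot w.\]
The vector $w$ is \emph{invariant} if $c_w=0$. A net of unit vectors $(w_i)$ is \emph{almost invariant} if $c_{w_i}\to0$ strongly; since $\Lil$ is separable, sequences suffice. The quantum group has \emph{Property (T)} if every representation with almost invariant vectors has a non-zero invariant vector. It has the \emph{Haagerup property} if some representation with almost invariant vectors has all its coefficients in $C_0(\QG)$.

Let $\WW\in\mathrm M(C_0(\QG)\ot\Cu)$ be the universal representation and $\epsilon$ the counit of $\Cu$. For $\mu\in\Cu^*$ set
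\[\hat\mu=(\id\ot\mu)(\WW)\in\mathrm M(C_0(\QG)),\qquad \Phi_\mu(x)=(\id\ot\mu)(\WW(x\ot1)\WW^*),\quad x\in\hM.\]
Then $\|\Phi_\mu\|\leq\|\mu\|$, $\Phi_\epsilon=\id$ and $(\id\ot\Phi_\mu)(W)=W(\hat\mu\ot1)$.

\begin{prop}\label{known}
The following statements hold.
\begin{itemize}
\item[(i)] \textup{(\cite{Da})} If $\Phi:\hM\to\hM$ is normal and completely positive and $\hat\Delta\circ\Phi=(\Phi\ot\id)\circ\hat\Delta$, then $\Phi=\Phi_\mu$ for a unique positive $\mu$.
\item[(ii)] \textup{(\cite{BK}, \cite{DSV})} If $\QG$ has Property (T), then it is unimodular, and states of $\Cu$ converging weak$^*$ to $\epsilon$ converge in norm.
\item[(iii)] \textup{(\cite{DFSW})} Vector states of almost invariant vectors converge weak$^*$ to $\epsilon$. If states $\mu_i$ converge weak$^*$ to $\epsilon$, then $\hat\mu_i\to1$ strictly. The Haagerup property holds if and only if such states can be found with $\hat\mu_i\in C_0(\QG)$.
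\end{itemize}
\end{prop}

\begin{prop}[\cite{Sa}, \cite{CS}]\label{Sauvageot}
Let $N$ be a von Neumann algebra with a normal semifinite faithful trace $\Tr$, and let $\mathcal B\subset\mathcal N_{\Tr}$ be a $^*$-subalgebra, $\sigma$-weakly dense in $N$ and dense in $L^2(N)$. Let $\mathcal H$ be a Hilbert $N$-bimodule with an antiunitary involution $\mathcal J$ such that $\mathcal J(x\theta z)=z^*(\mathcal J\theta)x^*$. Suppose that $\partial:\mathcal B\to\mathcal H$ is a derivation, closable on $L^2(N)$, with $\partial(x^*)=\mathcal J\partial(x)$. Then the operators $\exp(-t\partial^*\bar\partial)$, $t\geq0$, are the $L^2$-extensions of a point-$\sigma$-weakly continuous semigroup of normal, completely positive, $\Tr$-symmetric contractions of $N$.
\end{prop}

\subsection*{Cocycles}

A closed densely defined operator $b:\Lil\to\Lil\ot\Hil$ is \emph{affiliated} with $M$ if $(m\ot1)b\subset bm$ for all $m\in M'$. Its graph projection then lies in $M\vot B(\bc\oplus\Hil)$. Applying $\Delta\ot\id$ to this projection gives the graph of the closed operator
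\[\Delta(b)=W_{12}^*(1\ot b)W.\]
For $\theta\in\Lil\ot\Hil$ and $\zeta\in\Lil$, the vector $\theta_{13}\zeta_2\in\Lil\ot\Lil\ot\Hil$ is obtained by inserting $\zeta$ in the middle leg.

\begin{deft}\label{def:cocycle}
A \emph{cocycle} for a representation $U$ is a closed densely defined operator $b:\Lil\to\Lil\ot\Hil$, affiliated with $M$, such that for all $\eta,\zeta\in\Dom b$ we have $\eta\ot\zeta\in\Dom\Delta(b)$ and
\begin{equation}\label{cocycle}
\Delta(b)(\eta\ot\zeta)=(b\eta)_{13}\zeta_2+U_{13}(\eta\ot b\zeta).
\end{equation}
The cocycles $c_w$ are called \emph{coboundaries}. A cocycle is \emph{regular} if
\begin{itemize}
\item[(R1)] $\Dom b$ is invariant under $k^{it}$ and $k'^{it}$ for all $t\in\br$;
\item[(R2)] $\Dom b\cap\hJ\Dom b$ is dense in $\Lil$.
\end{itemize}
\end{deft}

Adding a coboundary does not affect regularity. Condition (R2) plays the role of the usual requirement that a cocycle be defined on a $^*$-algebra. No reality condition is imposed.

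\begin{rem}\label{examples}
If $\QG$ is a group, a cocycle is multiplication by a measurable function satisfying $b(gh)=b(g)+U_gb(h)$ almost everywhere. Such a function agrees almost everywhere with a continuous cocycle. If $\QG$ is discrete, the domain of a cocycle contains the finitely supported vectors, and its matrix blocks form a cocycle on $\mathrm{Pol}(\hat\QG)$ as in \cite{Ky} and \cite{DFKS}. In both cases $k=1$, and $\hJ$ preserves the compactly supported vectors. Hence in both cases all cocycles are regular.
\end{rem}

\begin{quest}\label{question}
Is Property (T) equivalent to all regular cocycles being coboundaries?
\end{quest}

The classical circumcentre argument reduces this to a question about boundedness.

\begin{lem}\label{bounded}
A bounded cocycle is a coboundary.
\end{lem}
\begin{proof}
For $v\in\Hil$ let $\varrho(v)$ be the norm of the operator $\eta\mapsto b\eta-\eta\ot v$. The parallelogram law gives
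\[\varrho\big(\tfrac{v+v'}2\big)^2\leq\tfrac12\varrho(v)^2+\tfrac12\varrho(v')^2-\tfrac14\|v-v'\|^2,\]
so $\varrho$ has a unique minimiser $v$. For a unit vector $\eta$ put $v_\eta=(\eta^*\ot1)U^*(\eta\ot v-b\eta)$. By \eqref{cocycle},
\[(\eta^*\ot1\ot1)U_{13}^*\big(\Delta(b)(\eta\ot\zeta)-\eta\ot\zeta\ot v\big)=b\zeta-\zeta\ot v_\eta,\qquad\zeta\in\Lil.\]
The left hand side has norm at most $\varrho(v)\|\zeta\|$, and so $v_\eta=v$. Polarisation yields $U^*(\eta\ot v-b\eta)=\eta\ot v$ for all $\eta$, that is $b=c_{-v}$.
\end{proof}

\section{Main result}

In this section we answer Question \ref{question} affirmatively. The first two lemmas hold for any $\QG$. The first carries out the Gaussian averaging.

\begin{lem}\label{values}
Let $b$ be a cocycle satisfying \textup{(R1)}. There are vectors $v_t\in\Hil$, with $\|v_t\|=O(1+|t|)$, such that for $\eta\in\Dom b$ and $t\in\br$
\begin{align}
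(k'^{-it}\ot1)bk'^{it}\eta&=b\eta+U(\eta\ot v_t),\label{right}\\
(k^{-it}\ot1)bk^{it}\eta&=\eta\ot v_t+(1\ot\kappa_t)b\eta.\label{left}
\end{align}
For $b=c_w$ one has $v_t=\kappa_tw-w$. After adding a suitable coboundary to $b$, the function $t\mapsto v_t$ extends to an entire function.
\end{lem}
\begin{proof}
Denote the operators on the left of \eqref{right} and \eqref{left} by $r_t(b)$ and $l_t(b)$. Apply \eqref{middle} to the graph projection of $b$, and evaluate the two resulting operators at $\eta\ot\zeta$, where $\eta,\zeta\in\Dom b$ are non-zero. By \eqref{cocycle} and \eqref{transU},
\[\big(U^*(r_t(b)-b)\eta\big)_{13}\zeta_2=\eta\ot\big(l_t(b)-(1\ot\kappa_t)b\big)\zeta.\]
Both sides must therefore equal $\eta\ot\zeta\ot v_t$ for some $v_t\in\Hil$. The left hand side shows that $v_t$ does not depend on $\zeta$, and the right hand side that it does not depend on $\eta$. This proves \eqref{right} and \eqref{left}. The claim about $c_w$ follows from \eqref{transU}.

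Using \eqref{right} twice gives $v_{t+s}=v_t+\kappa_tv_s$. The function $t\mapsto bk'^{it}\eta$ is the pointwise limit of the continuous functions $t\mapsto b1_{[0,n]}(|b|)k'^{it}\eta$, so $v$ is strongly measurable. Being measurable and subadditive, $\|v_t\|$ is locally bounded, and hence grows at most linearly.

Let $f(s)=\pi^{-1/2}e^{-s^2}$ and $w=\int f(s)v_s\,ds$. The vectors associated with $b+c_w$ are
\[v_t+\kappa_tw-w=\int f(s-t)v_s\,ds-w,\]
and the last expression is entire in $t$.
\end{proof}

For $x\in\hM$ put $\rho(x)=U(x\ot1)U^*$. The representation identity can be written as $U_{23}W_{12}U_{23}^*=W_{12}U_{13}$, so
\begin{equation}\label{rho}
\rho(\lambda(\xi,\eta))=(\omega_{\xi,\eta}\ot\id\ot\id)(W_{12}U_{13})\in\hM\vot B(\Hil).
\end{equation}
Thus $\Lil\ot\Hil$ is a Hilbert $\hM$-bimodule, with $x\cdot\theta\cdot z=\rho(x)(\hJ z^*\hJ\ot1)\theta$. Choose an orthonormal basis $(e_j)$ of $\Hil$ and write $b_j=(1\ot e_j^*)b$.

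\begin{lem}\label{commutator}
Let $b$ be a cocycle, $\xi\in\Lil$, $\eta,\zeta\in\Dom b$ and $x=\lambda(\xi,\eta)$. Then $x\zeta\in\Dom b$ and
\[bx\zeta=\rho(x)b\zeta+\sum_j\lambda(\xi,b_j\eta)\zeta\ot e_j.\]
The last sum has norm at most $\|\xi\|\|b\eta\|\|\zeta\|$.
\end{lem}
\begin{proof}
By \eqref{cocycle} we have $(1\ot b)W(\eta\ot\zeta)=W_{12}((b\eta)_{13}\zeta_2)+W_{12}U_{13}(\eta\ot b\zeta)$. Apply $\xi^*$ in the first leg and use \eqref{rho}.
\end{proof}

From here until the end of the proof of Theorem \ref{semigroup}, \textbf{the quantum group $\QG$ is unimodular and $b$ is a regular cocycle for which $v$ is entire}. We next build a self-adjoint space of test elements in $\hM$.

Let $\Dil=\Dom b\cap\hJ\Dom b$. It is a Hilbert space with
\[\|\eta\|_\Dil^2=\|\eta\|^2+\|b\eta\|^2+\|b\hJ\eta\|^2,\]
on which $\hJ$ is antiunitary. As $\hJ M'\hJ=M'$, the algebra $M'$ acts on $\Dil$ by a normal $^*$-representation. Put $u_{(s,t)}=k^{is}k'^{it}$, and note that $\hJ u_{(s,t)}\hJ=u_{(-t,-s)}$. By Lemma \ref{values}, $u$ restricts to a strongly continuous group on $\Dil$ of polynomial growth.

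Let $\Dil_a$ be the set of $\eta\in\Dil$ for which $p\mapsto u_p\eta$ extends to an entire function $\bc^2\to\Dil$. It contains all Gaussian averages, so it is dense in $\Dil$. It is invariant under $\hJ$ and under all $u_z$, $z\in\bc^2$.

Similarly, let $\mathcal T\subset\mathcal N_\varphi$ be the span of the elements
\[\int_{\br^2}e^{-n(p_1-z_1)^2-n(p_2-z_2)^2}u_pyu_p^*\,dp,\qquad y\in\mathcal N_\varphi,\ z\in\bc^2,\ n\geq1,\]
and put $\Fil=J\Lambda(\mathcal T)$ and $\mathcal M=\{Jy^*J:y\in\mathcal T\}$. By \eqref{modular} the group $u$ is generated by $\nabla^{it}$ and $P^{it}$. Hence it commutes with $J$, and $u_p\Lambda(y)=\Lambda(u_pyu_p^*)$. Together with \eqref{implement}, this shows that $\Fil$ is a dense subspace of $\Lil$ consisting of $u$-entire vectors, and that it is invariant under $\hJ$ and all $u_z$. The space $\mathcal M$ is $\sigma$-weakly dense in $M'$, and for $m\in\mathcal M$ the function $p\mapsto u_pmu_p^*$ has a norm entire extension with values in $\mathcal M$.

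\begin{lem}\label{core}
The space $\mathcal C=\Lin\{\lambda(\xi,\eta):\xi\in\Fil,\ \eta\in\Dil_a\}$ is self-adjoint, $\sigma$-weakly dense in $\hM$, and contained in $\mathcal N_{\hat\varphi}\cap\mathcal N_{\Tr}$. Moreover $\Gamma(\mathcal C)=\hat\Lambda(\mathcal C)\subset\Dil_a$, and this space is dense in $\Dil$.
\end{lem}
\begin{proof}
Self-adjointness follows from \eqref{adjoint} and \eqref{modular}, and $\sigma$-weak density from the density of $\Fil$ and $\Dil_a$ in $\Lil$. By \eqref{GNS}, $\hat\Lambda(\mathcal C)=\Lin\mathcal M\Dil_a$. The properties of $\mathcal M$ show that this space lies in $\Dil_a$, is dense in $\Dil$, and is mapped onto itself by every $u_z$. Since $k'^{-1/2}$ is one of the $u_z$, formula \eqref{Gamma} completes the proof.
\end{proof}

Define a bounded perturbation of $b$, again affiliated with $M$, by
\[d\eta=b\eta+U(\eta\ot v_{-i/2}),\qquad\eta\in\Dom b.\]
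In general $d$ is not a cocycle, but it satisfies the Leibniz rule with respect to the trace.

\begin{lem}\label{Leibniz}
Let $\mathcal B$ be the $^*$-algebra generated by $\mathcal C$. Then $\Gamma(\mathcal B)$ is a dense subspace of $\Dil$, and for $x,z\in\mathcal B$
\begin{equation}\label{derivation}
d\Gamma(xz)=x\cdot d\Gamma(z)+d\Gamma(x)\cdot z.
\end{equation}
\end{lem}
\begin{proof}
Let $\zeta\in\Dil_a$. By \eqref{right},
\[(k'^{-it}\ot1)b\zeta=bk'^{-it}\zeta+U(k'^{-it}\zeta\ot v_t).\]
The right hand side is entire in $t$. So $b\zeta$ is an entire vector for $k'\ot1$, and at $t=-i/2$ we obtain
\begin{equation}\label{continuation}
(k'^{-1/2}\ot1)b\zeta=dk'^{-1/2}\zeta.
\end{equation}

Take $x=\lambda(J\Lambda(y),\eta)$ with $y\in\mathcal T$ and $\eta\in\Dil_a$, and put $x_j=\lambda(J\Lambda(y),b_j\eta)$. By \eqref{GNS}, $\hat\Lambda(x_j)=Jy^*Jb_j\eta=b_j\hat\Lambda(x)$. Now \eqref{continuation} for $\zeta=\hat\Lambda(x)$, combined with \eqref{Gamma}, shows that $x_j\in\mathcal N_{\Tr}$ and
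\[\sum_j\Gamma(x_j)\ot e_j=d\Gamma(x).\]
Let $\mathcal Z=\{z\in\mathcal N_{\Tr}:\Gamma(z)\in\Dom b\}$. As $(d-b)x=\rho(x)(d-b)$, Lemma \ref{commutator} gives, for $z\in\mathcal Z$, that $xz\in\mathcal Z$ and
\[d\Gamma(xz)-\rho(x)d\Gamma(z)=\sum_j\Gamma(x_jz)\ot e_j=(\hJ z^*\hJ\ot1)d\Gamma(x).\]

The elements $x\in\mathcal Z$ such that $x\mathcal Z\subset\mathcal Z$ and \eqref{derivation} holds for all $z\in\mathcal Z$ form an algebra. We have shown that it contains the self-adjoint space $\mathcal C$, so it contains $\mathcal B$. Finally, $\mathcal B=\mathcal B^*\subset\mathcal Z$ gives $\Gamma(\mathcal B)\subset\Dil$, and density follows from Lemma \ref{core}.
\end{proof}

Since $\Tr$ need not be invariant, an argument is needed to recognise convolution operators on its $L^2$-space.

\begin{lem}\label{multiplier}
Let $\Phi:\hM\to\hM$ be a normal completely positive map preserving $\mathcal N_{\Tr}$, and suppose that $\Gamma\circ\Phi=T\circ\Gamma$ for some $T\in M$. Then $\Phi=\Phi_\mu$ for a positive $\mu\in\Cu^*$, and $\hat\mu k'^{1/2}\subset k'^{1/2}T$.
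\end{lem}
\begin{proof}
Let $\xi=J\Lambda(y)\in\Fil$, and let $m\in M'$ be the value at $t=-i/2$ of the entire function $k'^{-it}Jy^*Jk'^{it}$. For $\theta\in\Dom k'^{1/2}$ we have $Jy^*Jk'^{1/2}\theta=k'^{1/2}m\theta$. Thus by \eqref{GNS} and \eqref{Gamma},
\begin{equation}\label{mtheta}
\Gamma(\lambda(\xi,k'^{1/2}\theta))=m\theta.
\end{equation}
Formula \eqref{transW} implies that
\begin{equation}\label{Wk}
W(k'^{1/2}\ot k^{-1/2})W^*=k'^{1/2}\ot1.
\end{equation}
Take a non-zero vector $\beta=\Gamma(z)\in\Dom k^{1/2}$; such vectors are dense in $\Lil$. By \eqref{Wk} and \eqref{mtheta},
\[\lambda(k'^{1/2}\xi,\theta)k^{1/2}\beta=\lambda(\xi,k'^{1/2}\theta)\beta=\hJ z^*\hJ m\theta.\]
The two outer terms are continuous in $\theta$, so they agree for all $\theta\in\Lil$. Since $T$ commutes with $m$, it follows for $\theta\in\Dom k'^{1/2}$ that
\[\Phi(\lambda(\xi,k'^{1/2}\theta))\beta=\hJ z^*\hJ mT\theta=\lambda(k'^{1/2}\xi,T\theta)k^{1/2}\beta.\]
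In terms of the bounded operator $X=(\id\ot\Phi)(W)$, this reads
\[(\xi^*\ot1)X(k'^{1/2}\theta\ot\beta)=((k'^{1/2}\xi)^*\ot1)W(T\theta\ot k^{1/2}\beta),\qquad\xi\in\Fil.\]
The space $\Fil$ is a core for $k'^{1/2}$. Hence $W(T\theta\ot k^{1/2}\beta)$ belongs to the domain of $k'^{1/2}\ot1$, which maps it to $X(k'^{1/2}\theta\ot\beta)$. By \eqref{Wk} this forces $T\theta\in\Dom k'^{1/2}$ and
\[W^*X(k'^{1/2}\theta\ot\beta)=k'^{1/2}T\theta\ot\beta.\]
Therefore $X=W(a\ot1)$ for some $a\in M$ with $ak'^{1/2}\subset k'^{1/2}T$. Consequently
\[(\id\ot(\Phi\ot\id)\hat\Delta)(W)=W_{13}W_{12}(a\ot1\ot1)=(\id\ot\hat\Delta\Phi)(W).\]
Proposition \ref{known} (i) now gives $\Phi=\Phi_\mu$, and then $a=\hat\mu$.
\end{proof}

\begin{tw}\label{semigroup}
Let $\QG$ be unimodular and let $b$ be a regular cocycle. There exist a positive self-adjoint operator $A$ affiliated with $M$ and positive contractive functionals $\mu_t\in\Cu^*$, $t\geq0$, such that
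\begin{itemize}
\item[(i)] $\Dom A^{1/2}=\Dom b\cap\hJ\Dom b$;
\item[(ii)] $\hat\mu_{s+t}=\hat\mu_s\hat\mu_t$, and $\mu_t\to\epsilon$ weak$^*$ as $t\to0$;
\item[(iii)] $\hat\mu_tk'^{1/2}\subset k'^{1/2}e^{-tA}$ and $\|e^{-tA}-1\|\leq\|\mu_t-\epsilon\|$.
\end{itemize}
\end{tw}
\begin{proof}
The statement involves only the domain of $b$, so by Lemma \ref{values} the assumption that $v$ is entire is no restriction. Following \cite{DFKS}, we add to $d$ its conjugate with respect to the unitary antipode. Thus we consider the quadratic form
\[\mathcal E(\eta)=\|d\eta\|^2+\|d\hJ\eta\|^2,\qquad\eta\in\Dil.\]
It is densely defined, closed, and invariant under the unitaries of $M'$. The associated positive operator $A$ is therefore affiliated with $M$ and satisfies (i).

Let $\mathcal H$ be the direct sum of the bimodule $\Lil\ot\Hil$ and its conjugate, with $\mathcal J(\theta\oplus\overline{\theta'})=\theta'\oplus\overline\theta$. By Lemma \ref{Leibniz},
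\[\partial(x)=d\Gamma(x)\oplus\overline{d\Gamma(x^*)},\qquad x\in\mathcal B,\]
is a derivation. It satisfies $\partial(x^*)=\mathcal J\partial(x)$ and $\|\partial(x)\|^2=\mathcal E(\Gamma(x))$. As $\Gamma(\mathcal B)$ is a core for $\mathcal E$, the derivation is closable and $\partial^*\bar\partial=A$. Proposition \ref{Sauvageot} provides a semigroup $(\Phi_t)$ on $\hM$ with $\Gamma\circ\Phi_t=e^{-tA}\circ\Gamma$.

Lemma \ref{multiplier} gives $\Phi_t=\Phi_{\mu_t}$, together with the first part of (iii). We have $\|\mu_t\|=\|\Phi_t(1)\|\leq1$. The formula $(\id\ot\Phi_t)(W)=W(\hat\mu_t\ot1)$ shows that $(\hat\mu_t)$ is a semigroup tending $\sigma$-weakly to $1$. The slices $(\omega\ot\id)(\WW)$, $\omega\in M_*$, are dense in $\Cu$, so (ii) follows.

Finally, the map $\Phi_t-\id$ has norm at most $\|\mu_t-\epsilon\|$ on $\hM$. By $\Tr$-symmetry the same bound holds on $L^1(\hM,\Tr)$, and by interpolation it holds on $L^2(\hM,\Tr)$.
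\end{proof}

For the opposite direction we adapt Guichardet's construction.

\begin{lem}\label{sum}
Every almost invariant sequence for a representation $U$ has a subsequence $(w_n)$ such that $b=\bigoplus_{n\geq1}nc_{w_n}$, on its maximal domain, is a regular cocycle for $\bigoplus_{n\geq1}U$. The same then holds for all further subsequences.
\end{lem}
\begin{proof}
Fix a unit vector $\eta$. By \eqref{right}, $\|\kappa_tw-w\|\leq\|c_wk'^{it}\eta\|+\|c_w\eta\|$. A bounded sequence of operators tending strongly to zero does so uniformly on compact sets, so $\kappa_tw_n-w_n\to0$ locally uniformly in $t$. Let $\{\xi_j:j\geq1\}$ be a dense $\hJ$-invariant subset of $\Lil$. Pass to a subsequence for which
\[\|c_{w_n}\xi_j\|\leq2^{-n}\quad(j\leq n),\qquad \|\kappa_tw_n-w_n\|\leq2^{-n}\quad(|t|\leq n).\]
These estimates persist for further subsequences.

The operator $b$ is closed and its domain contains every $\xi_j$, which gives (R2). It is affiliated with $M$, and $\Delta(b)=\bigoplus_n n\Delta(c_{w_n})$ on the maximal domain, so \eqref{cocycle} holds. Condition (R1) follows from the second estimate, by applying \eqref{right} and \eqref{left} to each summand.
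\end{proof}

We can now prove the theorem announced in the title.

\begin{tw}\label{main}
For a second countable locally compact quantum group $\QG$ the following are equivalent:
\begin{itemize}
\item[(i)] $\QG$ has Property (T);
\item[(ii)] every regular cocycle of $\QG$ is bounded;
\item[(iii)] every regular cocycle of $\QG$ is a coboundary.
\end{itemize}
\end{tw}
\begin{proof}
Conditions (ii) and (iii) are equivalent by Lemma \ref{bounded}.

Assume (i) and let $b$ be a regular cocycle. By Proposition \ref{known} (ii), $\QG$ is unimodular, so Theorem \ref{semigroup} applies. The contractive functionals $\mu_t$ tend weak$^*$ to a state, and hence $\|\mu_t\|\to1$. Applying Proposition \ref{known} (ii) to their normalisations, we get $\|\mu_t-\epsilon\|\to0$. Thus $\|e^{-tA}-1\|\to0$ and $A$ is bounded. By Theorem \ref{semigroup} (i) the closed operator $b$ is everywhere defined, so it is bounded.

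If (i) fails, choose a representation $U$ with almost invariant vectors and no non-zero invariant vector. We claim that $\|c_w\|\geq\|w\|$ for all $w\in\Hil$. Consider the convex semigroup of contractions $(\omega\ot\id)(U)$, where $\omega$ runs over the normal states of $M$. The closure of the orbit of $w$ is convex and invariant, so its element of least norm is fixed by the semigroup. That element is an invariant vector, hence zero. The whole orbit lies within distance $\|c_w\|$ of $w$, which proves the claim. The regular cocycle of Lemma \ref{sum} is therefore unbounded.
\end{proof}

By Remark \ref{examples}, this recovers both the classical theorem and that of \cite{Ky}.

\section{Applications}

We first remove the word `regular' from Theorem \ref{main} for a class of quantum groups which includes all Drinfeld doubles of compact quantum groups. We then turn to the Haagerup property.

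\subsection{Quantum groups with a compact open subgroup}

We use the following facts from \cite{KKS}. A compact open quantum subgroup $\QK$ of $\QG$ is given by a central projection $p\in M$ with $L^\infty(\QK)=pM$ and
\[\Delta(p)(1\ot p)=\Delta(p)(p\ot1)=p\ot p,\qquad R(p)=p,\qquad 0<\varphi(p)<\infty.\]
In particular $p$ is a slice of $W$, so $p\in C_0(\QG)$. The $\sigma$-weakly closed span $N$ of the elements $\lambda(\xi,\eta)$ with $\eta\in p\Lil$ is a unital von Neumann subalgebra of $\hM$, canonically isomorphic to $\ell^\infty(\hat\QK)$. The associated homogeneous space is $M\cap N'$. For the Drinfeld double of $\QK$ it is a product of matrix algebras.

\begin{tw}\label{open}
Suppose that $\QG$ has a compact open quantum subgroup for which the von Neumann algebra $M\cap N'$ is finite. Then every cocycle of $\QG$ is regular. Consequently $\QG$ has Property (T) if and only if all its cocycles are coboundaries.
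\end{tw}
\begin{proof}
Let $b$ be a cocycle. Let $\Omega$ and $\eta$ be the normalisations of $\Lambda(p)$ and $(1+|b|)^{-1}\Lambda(p)$. We first show that $\Omega\in\Dom b$.

The state $\omega_{\eta,\eta}$ is faithful on $pM$, so the element $x=\lambda(\eta,\eta)\in c_0(\hat\QK)$ has norm less than $1$ in every non-trivial block. Thus $x=e+x_0$, where $e$ is the projection of the trivial block, $ex_0=x_0e=0$ and $\|x_0\|<1$. By Lemma \ref{commutator}, the graph of $b$ is invariant under a bounded lower triangular operator with diagonal entries $x$ and $\rho(x)$. The spectrum of this operator lies in $\{|z|\leq\|x_0\|\}\cup\{1\}$. By Runge's theorem its Riesz projection at $1$ is a norm limit of polynomials in it, and so also preserves the graph. Hence $e\eta=\la\Omega,\eta\ra\Omega$ lies in $\Dom b$, and $\la\Omega,\eta\ra>0$.

Put $w=(\Omega^*\ot1)b\Omega$. For $\zeta\in p\Lil$ we have $W(\zeta\ot\Omega)=\zeta\ot\Omega$. Take $\zeta\in p\Dom b$, write \eqref{cocycle} for $\zeta\ot\Omega$, and apply $\Omega^*$ in the middle leg. This gives $\zeta\ot w=b\zeta+U(\zeta\ot w)$. Replacing $b$ by $b+c_w$, we may therefore assume that $b$ is defined and equal to zero on $p\Lil$.

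Lemma \ref{commutator} and closedness now give $\rho(z)b\subset bz$ for all $z\in N$. There is a similar relation on the other side. Recall that $\Delta(y)=V(y\ot1)V^*$, where $V^*=\Sigma(\hJ\ot\hJ)W(\hJ\ot\hJ)\Sigma$. For $\theta\in\Dom b$ and $\zeta\in p\Lil$, identity \eqref{cocycle} becomes
\[b_{13}V^*(\theta\ot\zeta)=V_{12}^*((b\theta)_{13}\zeta_2).\]
Slicing the middle leg shows that $(z\ot1)b\subset bz$ for all $z\in\hJ N\hJ$. It follows that $|b|$ commutes with $N$ and with $\hJ N\hJ$.

The central projections $l_t(p)$ depend norm continuously on $t$, so they all equal $p$. By \eqref{transW} we get $k^{it}N\subset N$, that is $k^{it}\in N$. This proves (R1). Finally, $|b|$ and $\hJ|b|\hJ$ are both affiliated with the finite algebra $M\cap N'$. Their domains therefore have dense intersection, which is (R2).
\end{proof}

For example, the Drinfeld double of $SU_q(3)$, $0<q<1$, has Property (T) by \cite{Ar}, so all its cocycles are coboundaries. For doubles this should be compared with the description of Property (T) by the cohomology of tube algebras in \cite{PSV}.

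\subsection{The Haagerup property via proper cocycles}

\begin{deft}
A cocycle $b$ is \emph{proper} if $(1+b^*b)^{-1}\in C_0(\QG)$.
\end{deft}

For groups and for discrete quantum groups this is the usual notion. In those two cases the equivalence below is due to Akemann and Walter (\cite{AW}) and to \cite{DFKS} respectively, and it needs no unimodularity. Our proof of sufficiency does need it.

\begin{tw}
If $\QG$ has the Haagerup property, then it admits a proper regular cocycle. If $\QG$ is unimodular, the converse also holds.
\end{tw}
\begin{proof}
Let $U$ have almost invariant vectors and coefficients in $C_0(\QG)$, and take $(w_n)$ as in Lemma \ref{sum}. The elements $g_n=c_{w_n}^*c_{w_n}$ lie in $2+C_0(\QG)$ and tend strictly to $0$, by Proposition \ref{known} (iii). Put
\[B_m=\sum_{n\leq m}n^2g_n,\qquad \beta_m=2\sum_{n\leq m}n^2,\qquad h_m=\big((1+B_m)^{-1}-(1+\beta_m)^{-1}\big)_+\in C_0(\QG).\]
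Choosing a further subsequence inductively, we can arrange that $n^2\|h_mg_nh_m\|\leq2^{-n}$ whenever $m<n$.

Let $b=\bigoplus_n nc_{w_n}$. For a unit vector $\xi$ we then have $h_m\xi\in\Dom b$, and
\begin{align*}
\la\xi,(1+b^*b)^{-1}\xi\ra&\geq2\la\xi,h_m\xi\ra-\|h_m\xi\|^2-\|bh_m\xi\|^2\\
&\geq\la\xi,(2h_m-h_m^2(1+B_m))\xi\ra-2^{-m}\geq\la\xi,h_m\xi\ra-2^{-m}.
\end{align*}
On the other hand, $(1+b^*b)^{-1}\leq(1+B_m)^{-1}\leq h_m+(1+\beta_m)^{-1}$. So $(1+b^*b)^{-1}$ is the norm limit of the $h_m$, and $b$ is proper.

Conversely, let $\QG$ be unimodular and let $b$ be proper and regular. Take $A$ and $(\mu_t)$ from Theorem \ref{semigroup}. Fix $t>0$ and write $T=e^{-tA}$ and $a=\hat\mu_t$. By Proposition \ref{known} (iii) it suffices to show that $a\in C_0(\QG)$. Since $\Dom A^{1/2}\subset\Dom b$, the closed graph theorem gives $1+b^*b\leq C(1+A)$ in the sense of forms, for some $C>0$. Hence, for some $C'>0$,
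\begin{equation}\label{domination}
0\leq T\leq C'(1+b^*b)^{-1}.
\end{equation}

As $a$ is a coefficient of a representation, \eqref{transU} shows that $s\mapsto r_s(a)$ is a norm continuous function into $\mathrm M(C_0(\QG))$. We have $ak'^{1/2}\subset k'^{1/2}T$ and, taking adjoints, $Tk'^{1/2}\subset k'^{1/2}a^*$. So this function has a bounded $\sigma$-weakly continuous extension to the strip $-1\leq\operatorname{Im}z\leq0$, analytic in the interior. Its values at $s-i/2$ and $s-i$ are $r_s(T)$ and $r_s(a^*)$. The Poisson formula for the strip gives
\[T=\int_\br\frac{r_s(a)+r_s(a^*)}{2\cosh\pi s}\,ds\in\mathrm M(C_0(\QG)).\]
The ideal $C_0(\QG)$ is hereditary in its multiplier algebra, so \eqref{domination} implies that $T\in C_0(\QG)$.

Finally, let $f_n(z)=(n/\pi)^{1/2}e^{-nz^2}$. Shifting the contour, we obtain
\[\int_\br f_n(s)r_s(a)\,ds=\int_\br f_n(s-i/2)r_s(T)\,ds\in C_0(\QG).\]
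The left hand side converges to $a$ in norm, and therefore $a\in C_0(\QG)$.
\end{proof}

\begin{thebibliography}{DFSW}

\bibitem[AW]{AW} C.A. Akemann and M.E. Walter, Unbounded negative definite functions, \emph{Canad. J. Math.} \textbf{33} (1981).

\bibitem[Ar]{Ar} Y. Arano, Unitary spherical representations of Drinfeld doubles, \emph{J. Reine Angew. Math.} \textbf{742} (2018).

\bibitem[BK]{BK} M. Brannan and D. Kerr, Quantum groups, property (T), and weak mixing, \emph{Comm. Math. Phys.} \textbf{360} (2018).

\bibitem[CS]{CS} F. Cipriani and J.-L. Sauvageot, Derivations as square roots of Dirichlet forms, \emph{J. Funct. Anal.} \textbf{201} (2003).

\bibitem[DDS]{DDS} B. Das, M. Daws and P. Salmi, Admissibility Conjecture and Kazhdan's Property (T) for quantum groups, \emph{J. Funct. Anal.} \textbf{276} (2019).

\bibitem[DFKS]{DFKS} B. Das, U. Franz, A. Kula and A. Skalski, One-to-one correspondence between generating functionals and cocycles on quantum groups in presence of symmetry, \emph{Math. Z.} \textbf{281} (2015).

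\bibitem[Da]{Da} M. Daws, Completely positive multipliers of quantum groups, \emph{Internat. J. Math.} \textbf{23} (2012).

\bibitem[DFSW]{DFSW} M. Daws, P. Fima, A. Skalski and S. White, The Haagerup property for locally compact quantum groups, \emph{J. Reine Angew. Math.} \textbf{711} (2016).

\bibitem[DSV]{DSV} M. Daws, A. Skalski and A. Viselter, Around Property (T) for quantum groups, \emph{Comm. Math. Phys.} \textbf{353} (2017).

\bibitem[De]{De} P. Delorme, 1-cohomologie des repr\'esentations unitaires des groupes de Lie semi-simples et r\'esolubles. Produits tensoriels continus de repr\'esentations, \emph{Bull. Soc. Math. France} \textbf{105} (1977).

\bibitem[Gu]{Gu} A. Guichardet, Sur la cohomologie des groupes topologiques II, \emph{Bull. Sci. Math.} \textbf{96} (1972).

\bibitem[KKS]{KKS} M. Kalantar, P. Kasprzak and A. Skalski, Open quantum subgroups of locally compact quantum groups, \emph{Adv. Math.} \textbf{303} (2016).

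\bibitem[KV1]{KV1} J. Kustermans and S. Vaes, Locally compact quantum groups, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{33} (2000).

\bibitem[KV2]{KV2} J. Kustermans and S. Vaes, Locally compact quantum groups in the von Neumann algebraic setting, \emph{Math. Scand.} \textbf{92} (2003).

\bibitem[Ky]{Ky} D. Kyed, A cohomological description of property (T) for quantum groups, \emph{J. Funct. Anal.} \textbf{261} (2011).

\bibitem[Pe]{Pe} J. Peterson, A 1-cohomology characterization of property (T) in von Neumann algebras, \emph{Pacific J. Math.} \textbf{243} (2009).

\bibitem[PSV]{PSV} S. Popa, D. Shlyakhtenko and S. Vaes, Cohomology and $L^2$-Betti numbers for subfactors and quasi-regular inclusions, \emph{Int. Math. Res. Not.} (2018).

\bibitem[Sa]{Sa} J.-L. Sauvageot, Quantum Dirichlet forms, differential calculus and semigroups, in \emph{Quantum Probability and Applications V}, Lecture Notes in Math. \textbf{1442}, Springer, 1990.

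\bibitem[SV1]{SV1} A. Skalski and A. Viselter, Convolution semigroups on locally compact quantum groups and noncommutative Dirichlet forms, \emph{J. Math. Pures Appl.} \textbf{124} (2019).

\bibitem[SV2]{SV2} A. Skalski and A. Viselter, Generating functionals for locally compact quantum groups, \emph{Int. Math. Res. Not.} (2021).

\end{thebibliography}

\end{document}
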